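\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[From skewness to reflection out of equilibrium]{From skewness to reflection out of equilibrium: convergence and sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, as its skewness $\kappa$ tends to infinity, the skew stochastic heat equation started from any continuous function converges in probability to the reflected equation driven by the same noise and started from the positive part of that function. The same holds for general nonnegative measure drifts that blow up at the origin, and for the skew equation on the real line. On $[0,1]$, for nonnegative initial data, the uniform distance between the skew and the reflected solutions is of exact order $\log\kappa/\sqrt\kappa$. Away from time zero it is asymptotic to $\log\kappa/(2\sqrt\kappa)$.
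\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The skew and the reflected equations}
A Brownian motion pushed by $\beta$ times its symmetric local time at the origin becomes a reflected Brownian motion at the finite value $\beta=1$, see \cite{HS}. For the stochastic heat equation, reflection can only appear in a limit. Let $\dot W$ be a space-time white noise, let $b$ be a finite nonnegative measure on $\R$, and consider
\begin{equation}\label{eq:she}
\partial_tu=\tfrac12\partial^2_{xx}u+b(u)+\dot W,\quad x\in(0,1),\qquad u_t(0)=u_t(1)=0 .
\end{equation}
The case $b=\kappa\delta_0$ is the skew stochastic heat equation of Bounebache and Zambotti \cite{BZ}, and we write $u^\kappa$ for its solution. Athreya, Butkovsky, L\^e and Mytnik \cite{ABLM} proved strong well-posedness on the line and with periodic or Neumann boundary conditions. With Dirichlet boundary conditions, solutions are unique in law (see Section \ref{sec:form}). The reflected equation of Nualart and Pardoux \cite{NP} is
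\begin{equation}\label{eq:np}
\partial_t\bar u=\tfrac12\partial^2_{xx}\bar u+\mu+\dot W,\qquad \bar u\ge0,\qquad \mu\ge0,\qquad\int\bar u\,\dd\mu=0,
\end{equation}
with the same boundary conditions. The unknowns are the continuous field $\bar u$ and the measure $\mu$.

Labb\'e, Le Guerch and Zambotti \cite[Theorem 1.3]{LLZ} recently showed that $u^\kappa$ converges in law to $\bar u$ as $\kappa\to\infty$ when both processes are stationary. Their proof uses stationarity for tightness and for the nonnegativity of the limit, and it gives no rate. In \cite[Section 1.6]{LLZ} they ask about other initial conditions, other drifts and unbounded domains. We know of no later result on these questions.

\subsection{Main results}
Let $\cC_0$ be the space of continuous functions that vanish at the ends of the spatial domain. We write $f^\pm=\max(\pm f,0)$ and $\|f\|_A=\sup_A|f|$. Our first result covers every initial condition and a large class of drifts.

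\begin{theorem}\label{thm:cv}
Let $(b_n)$ be finite nonnegative measures on $\R$ such that, for every $r\in(0,1)$,
\begin{equation}\label{eq:hyp}
b_n([-r,r])\to\infty\qquad\text{and}\qquad b_n([r,1/r])\to0 .
\end{equation}
Let $u^n$ solve \eqref{eq:she} with drift $b_n$ and initial condition $u^n_0$, where $u_0^n\to u_0$ in $\cC_0$. Let $\bar u$ solve \eqref{eq:np} with the same noise and with initial condition $u_0^+$. Then for all $0<S<T$,
\[
\|u^n-\bar u\|_{[S,T]\times[0,1]}\longrightarrow0\quad\text{in probability.}
\]
If $u_0\ge0$, this also holds with $S=0$.
\end{theorem}

The negative part of $u_0$ is thus erased instantly in the limit, although the drift $\kappa\delta_0$ does not act where the solution is negative. By conditioning and Skorokhod's representation theorem, the result extends to random initial conditions that are independent of the noise and converge in law. Together with the convergence of the invariant measures \cite[Theorem 1.2]{LLZ}, it therefore contains \cite[Theorem 1.3]{LLZ}.

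Our second result gives the exact speed of convergence.

\begin{theorem}\label{thm:rate}
Let $u^\kappa$ and $\bar u$ be driven by the same noise and started from the same nonnegative $u_0\in\cC_0$. Then $u^\kappa\le\bar u$ almost surely. Set
\[
\mathcal E_\kappa(S,T)=\frac{\sqrt\kappa}{\log\kappa}\,\|\bar u-u^\kappa\|_{[S,T]\times[0,1]} .
\]
For all $0<S<T$ and $p\ge1$, the following hold as $\kappa\to\infty$.
\begin{enumerate}
\item $\mathcal E_\kappa(S,T)\to\frac12$ in $L^p$.
\item $\limsup\E[\mathcal E_\kappa(0,T)^p]^{1/p}\le C$, where $C$ is a universal constant.
\item If $\inf_{0<x<1}u_0(x)(x(1-x))^{-a}>0$ for every $a>\frac12$, then also $\mathcal E_\kappa(0,T)\to\frac12$ in $L^p$.
\end{enumerate}
\end{theorem}

By (1) and (2), the error on $[0,T]$ has exact order $\log\kappa/\sqrt\kappa$ for every $u_0\ge0$. The condition in (3) holds for almost every path of the $3$-Bessel bridge, whose law is invariant for \eqref{eq:np}. For comparison, rates with a logarithmic correction are known for the linear penalisation of reflected diffusions \cite{Sl}.

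Finally, we do not need a global invariant measure, so we can work on the line without damping.

\begin{theorem}\label{thm:line}
Let $u_0$ be bounded and continuous on $\R$. Let $u^\kappa$ solve the skew equation on $\R$ from $u_0$, and let $\bar u$ solve the reflected equation on $\R$ from $u_0^+$, with the same noise. Then $u^\kappa\to\bar u$ in probability, uniformly on compact subsets of $(0,\infty)\times\R$.
\end{theorem}

\subsection{Proof strategy}
The maximum principle reduces the problem to bounding the negative part of the solution. For instance, if $u_0\ge0$ then
\begin{equation}\label{eq:identity}
\|\bar u-u^\kappa\|_{[0,T]\times[0,1]}=\|(u^\kappa)^-\|_{[0,T]\times[0,1]} .
\end{equation}
Comparison with the stationary solution does not give such a bound, since that solution need not start below $u_0$, and shifting it downwards also shifts the support of its drift. We use instead stationary solutions that are kept below a \emph{ceiling}. If the solution lies above a function $g$ on some interval at some time, then at later times it dominates a Gibbs measure conditioned to lie below $g$ (Lemma \ref{lem:ceiling}).

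For Theorems \ref{thm:cv} and \ref{thm:line}, this shows that a point where the solution has once been positive remains almost nonnegative afterwards. The noise creates new positive points next to such a point, so quickly that they spread at infinite speed.

For Theorem \ref{thm:rate}, we work at the spatial scale $(4\kappa)^{-1}$ and the height scale $(4\kappa)^{-1/2}$, which already appears in \cite[Proposition 2.1]{LLZ}. In these units a dip of depth $y$ has probability about $e^{-2y}$. Near the ends of the interval there are about $\kappa^2$ opportunities for such a dip, against $\kappa^{3/2}$ in the bulk. This suggests the maximal depth $\log\kappa$, which is what we prove.

Several tools are borrowed. Comparison with stationary solutions is a classical way to study \eqref{eq:np}, see \cite{DMZ,Za17}. Resampling a Gibbs measure on a random interval and lowering its boundary values is a technique of Corwin and Hammond \cite{CH}. The energy bound in Lemma \ref{lem:static} is that of Modica and Mortola \cite{MM}.

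\subsection{Possible extensions}
For a general $u_0\ge0$, such as $u_0=0$, we identify the order of the error on $[0,T]$, but we identify the constant only on $[S,T]$ with $S>0$. We obtain no rate when $u_0$ takes negative values. We also do not treat the half-line, where the reflected equation was studied in \cite{FL}.

\subsection{Outline of the paper}
Section \ref{sec:form} defines the solutions and collects the comparison results. Theorems \ref{thm:cv} and \ref{thm:line} are proved in Section \ref{sec:cv}, and Theorem \ref{thm:rate} in Section \ref{sec:rate}.

\section{Formulations of the SPDEs and comparison results}\label{sec:form}

We write $\cH=\partial_t-\frac12\partial^2_{xx}$, $(\cF_t)$ for the filtration and $|A|$ for Lebesgue measure. The constants $c,C>0$ may change from line to line. For an interval $I$, let $P^I_t$ be the Dirichlet heat semigroup, $p^I_t$ its kernel, and
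\[
V^{I,s}_t(x)=\int_s^t\int_Ip^I_{t-r}(x,y)\,W(\dd r,\dd y).
\]
We omit $I$ when it is the whole spatial domain, and $s$ when $s=0$. We use the standard bounds
\begin{equation}\label{eq:heat}
p^I_t\le t^{-1/2},\qquad P^I_t1(x)\le t^{-1/2}\operatorname{dist}(x,\partial I),\qquad P^I_t1\le Ce^{-ct/|I|^2},
\end{equation}
and $\E|V_t(x)-V_t(x')|^2\le|x-x'|$. Let $Q\subset[s,\infty)\times I$ be a box of duration at most $\rho^2$ and width at most $\rho$. If $|I|\le\rho$ or $Q\subset[s,s+\rho^2]\times I$, then Dudley's bound and Gaussian concentration give
\begin{equation}\label{eq:gauss}
\PP(\|V^{I,s}\|_Q>y)\le Ce^{-cy^2/\rho}.
\end{equation}
On a bounded interval, the covariance of $V_t$ has eigenvalues $(1-e^{-t\xi^2})/\xi^2$ in the sine basis. Its Cameron--Martin norm therefore satisfies, for $\phi\in H^1_0$,
\begin{equation}\label{eq:cm}
\max\big(\|\phi'\|_{L^2}^2,\,t^{-1}\|\phi\|_{L^2}^2\big)\le\|\phi\|_{(t)}^2\le\|\phi'\|_{L^2}^2+t^{-1}\|\phi\|_{L^2}^2 .
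\end{equation}

\subsection{Formulation of the equations}
A drift is called smooth if it belongs to $\cC_b^\infty$. Then \eqref{eq:she} has a unique classical mild solution, which is Markov. For a finite measure $b$ we use \cite[Definition 3.3]{LLZ}. A solution is a continuous adapted field $u_t=P_tu_0+V_t+\mathcal K_t$ such that
\begin{equation}\label{eq:def}
\int_0^tP_{t-s}\,b^m(u_s)\,\dd s\longrightarrow\mathcal K_t\quad\text{locally uniformly, in probability,}
\end{equation}
for all smooth $b^m$ that are bounded in the Besov space $\cC^{-1}$ and converge to $b$ in $\cC^{-1-\varepsilon}$ for every $\varepsilon>0$. We only need two kinds of such sequences: mollifications of $b$, and sequences tending to $b=0$ in $L^1$. Like \cite{LLZ}, we rely on the following result, which is stated there as Theorem 3.4 and attributed to forthcoming work.

\begin{theorem}\label{thm:stab}
For $u_0\in\cC_0$, equation \eqref{eq:she} has a solution, which is unique in law. For $b^m$ as above, the solutions with drift $b^m$ started from $u_0$ converge to it in law, locally uniformly.
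\end{theorem}

Our results hold for any solution $(u,W)$. On $\R$, for bounded $u_0$, the solution is strong and the solutions with mollified drifts converge to it locally uniformly in probability \cite[Theorems 2.8 and 2.10]{ABLM}.

On a bounded interval, \eqref{eq:np} has a unique solution for every nonnegative initial condition in $\cC_0$, and it is a function of the noise. It is the increasing, locally uniform limit as $N\to\infty$ of the solutions of $\cH z=Nz^-+\dot W$, see \cite{NP}. The law of the $3$-Bessel bridge, that is, of the norm of a three-dimensional Brownian bridge, is invariant \cite{Za01}. On $\R$, $\bar u$ denotes the solution that grows at most exponentially in $x$, see \cite{Ot02,Ot04}.

\subsection{Pathwise comparison}
A \emph{supersolution} is a continuous function $u$ with $\cH u\ge\dot W$ in the sense of distributions. Taking $b^m\ge0$ in \eqref{eq:def} shows that solutions of \eqref{eq:she} are supersolutions. Taking moreover $b^m$ supported in $(-\infty,0]$ shows that $\cH u^\kappa=\dot W$ on $\{u^\kappa>0\}$. The field $\bar u$ also has both properties.

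\begin{lemma}\label{lem:comp}
Let $I$ be a compact interval and let $u,v$ be continuous on $[s,t]\times I$.
\begin{enumerate}
\item If $u$ is a supersolution, $\lambda$ is an affine function of $x$ and $u\ge\lambda$ on $[s,t]\times\partial I$, then
\begin{equation}\label{eq:lin}
u_t\ge\lambda+P^I_{t-s}(u_s-\lambda)+V^{I,s}_t\quad\text{on }I.
\end{equation}
\item Suppose that $\cH u=\dot W$ on $\{u>0\}$, that $v$ is a nonnegative supersolution, and that $u\le v$ on the parabolic boundary. Then $u\le v$. This also holds on $I=\R$ for functions of at most exponential growth.
\item Suppose that $\cH u\le f(u)+\dot W$ and $\cH v\ge f(v)+\dot W$ with $f$ Lipschitz, and that $u\le v$ on the parabolic boundary. Then $u\le v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the weak maximum principle: a continuous function $h$ that is nonpositive on the parabolic boundary and satisfies $\cH h\le Ch$ on $\{h>0\}$ is nonpositive. For (2) and (3), take $h=u-v$, noting in (2) that $\{h>0\}\subset\{u>0\}$. On $\R$, first subtract $\eta e^{A^2t/2}\cosh(Ax)$ with $A$ large, and then let $\eta\downarrow0$. For (1), take $h_r=\lambda+P^I_{r-s}\phi+V^{I,s}_r-u_r$, where $\phi\le u_s-\lambda$ is continuous and vanishes on $\partial I$. Then let $\phi$ increase to $u_s-\lambda$ in the interior of $I$.
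\end{proof}

If $u_0\ge0$, item (2) gives $u^\kappa\le\bar u\le u^\kappa+\|(u^\kappa)^-\|_{[0,T]\times[0,1]}$ on $[0,T]\times[0,1]$. Since $\bar u\ge0$, this proves \eqref{eq:identity}.

\begin{lemma}\label{lem:order}
Let $(X_n,Y_n)$ be pairs of random continuous functions on a compact box. If $X_n$ and $Y_n$ have the same limit in law and $\sup(Y_n-X_n)^+\to0$ in probability, then $\sup|X_n-Y_n|\to0$ in probability.
\end{lemma}

\begin{proof}
The pairs are tight. In any limit point $(X,Y)$, we have $X\ge Y$ and the two have the same law. Hence $X=Y$.
\end{proof}

\subsection{Gibbs measures with a ceiling}
Let $I$ be a compact interval and $\lambda$ an affine function. Let $\WW^I_\lambda$ be the law of $\lambda$ plus a Brownian bridge that vanishes on $\partial I$. If $f(x,z)$ is continuous, bounded and Lipschitz in $z$, and $\partial_zF=f$, then the equation $\cH v=f(x,v)+\dot W$ on $I$ with boundary values $\lambda$ is reversible for the probability measure proportional to $\exp(2\int_IF(x,w(x))\,\dd x)\,\WW^I_\lambda(\dd w)$. See \cite{Fu,Za17}.

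For a nonnegative $b\in\cC_c^\infty(\R)$ and a continuous function $g$, set
\[
\Psi(z)=2\int_z^\infty b,\qquad
\pi^I_{\lambda,g}(\dd w)=\frac1{\mathcal Z}\exp\Big(-\int_I\Psi(w(x))\,\dd x\Big)\1_{\{w\le g\}}\,\WW^I_\lambda(\dd w).
\]
This is well defined when $\mathcal Z>0$, and in particular when $\lambda<g$ on $\partial I$.

\begin{lemma}\label{lem:ceiling}
Let $u$ solve the equation with a smooth drift that is at least $b$, on a domain containing $I$. Assume that $\lambda<g$ on $\partial I$. Let $s\le t$, and let $E\in\cF_s$ be an event on which $u_s\ge g$ on $I$. Then for every decreasing Borel set $A\subset\cC(I)$,
\[
\PP\big(E,\ u\ge\lambda\text{ on }[s,t]\times\partial I,\ u_t|_I\in A\big)\le\PP(E)\,\pi^I_{\lambda,g}(A).
\]
\end{lemma}

\begin{proof}
Let $\pi_N$ be the reversible measure for the drift $b(z)-N\min((z-g(x))^+,1)$ and boundary values $\lambda$. By dominated convergence, $\pi_N\to\pi^I_{\lambda,g}$ in total variation. Let $v$ be the corresponding stationary solution on $[s,t]\times I$, driven by $W$ and started from an independent sample of $\pi_N$. It is independent of $\cF_s$. On the event in the statement, $v_s\le g$ implies $v\le u$ by Lemma \ref{lem:comp}(3), and so $v_t\in A$. The probability is therefore at most $\PP(E)(\pi_N(A)+\pi_N(w\not\le g))$. Let $N\to\infty$.
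\end{proof}

We also use that $\pi^I_{\lambda,g}$ is stochastically increasing in its boundary values. To see this, take independent samples of two such measures that share their right boundary value, and exchange the paths after their first meeting point. The exchange preserves the product of the bridge laws, by the strong Markov property, and it preserves the product of the weights. The path that follows the lower sample up to the meeting point and the upper sample afterwards thus has the law of the former, and it lies below the latter. The other boundary value is treated symmetrically.

\section{Convergence from arbitrary initial conditions}\label{sec:cv}

\subsection{Key proposition and proofs of Theorems \ref{thm:cv} and \ref{thm:line}}

\begin{proposition}\label{prop:pos}
Let $b_n\ge0$ be smooth, with $\int_{-r}^rb_n\to\infty$ for every $r>0$. Let $u^n$ be the solution with drift $b_n$, on $[0,1]$ or on $\R$, and assume that $\sup_n\|u_0^n\|_\infty\le M_0<\infty$. Then $\|(u^n)^-\|_{[S,T]\times\Lambda}\to0$ in probability for all $0<S<T$ and every compact subset $\Lambda$ of the domain.
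\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cv}]
Set $Z^n_t=P_tu_0^n+V_t$, so that $u^n\ge Z^n$.

\emph{Lower bound.} Assume that $m_n(s):=\|(u^n)^-\|_{[s,T]\times[0,1]}\to0$ in probability for every $s>0$. For smooth drifts this is Proposition \ref{prop:pos}. The function $u^n+m_n(s)$ is a nonnegative supersolution on $[s,T]\times[0,1]$, and it dominates $(Z^n_s)^+$ at time $s$. By Lemma \ref{lem:comp}(2),
\begin{equation}\label{eq:lower}
\bar u-u^n\le m_n(s)+\|\bar u_s-(Z^n_s)^+\|_{[0,1]}\quad\text{on }[s,T]\times[0,1].
\end{equation}
Let $n\to\infty$ and then $s\downarrow0$. Since $\bar u_0=u_0^+$, we find that $(\bar u-u^n)^+\to0$ in probability, uniformly on $[S,T]\times[0,1]$. If $u_0\ge0$, we may take $S=0$, by also using $\bar u-u^n\le\bar u-Z^n$ on $[0,s]$.

\emph{Upper bound for smooth drifts.} Fix a small $r>0$. Let $z\le\bar u$ solve $\cH z=Nz^-+\dot W$ from $u_0^+$, with $N$ so large that $z\ge-r$ on $[0,T]\times[0,1]$ with probability at least $1-r$. Let $\beta_n=\chi b_n$, where $\chi$ is a smooth cutoff supported in $[r/2,2/r]$ and equal to $1$ on $[r,1/r]$. By \eqref{eq:hyp}, $\beta_n\to0$ in $L^1$. For a continuous $f$, let $\Phi_n(f)$ be the solution $v$ of
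\[
v_t=f_t+\int_0^tP_{t-s}\,\beta_n(v_s+2r)\,\dd s .
\]
Put $Y_t=P_tu_0^++V_t$. Then $\Phi_n(Y)\ge Y$, and $\Phi_n(Y)\to Y$ in law by Theorem \ref{thm:stab}. By Lemma \ref{lem:order} this convergence holds in probability. By Girsanov's theorem, the law of $z$ on $[0,T]$ is absolutely continuous with respect to that of $Y$. Hence $\Phi_n(z)\to z$ uniformly in probability.

On the event where $-r\le z\le\Phi_n(z)\le z+r$ and $\bar u\le1/(2r)$, the function $v=\Phi_n(z)+2r$ takes values in $[r,1/r]$. There it satisfies $\cH v=b_n(v)+Nz^-+\dot W$. For large $n$ it dominates $u^n$ on the parabolic boundary, so Lemma \ref{lem:comp}(3) gives $u^n\le v\le\bar u+3r$. The probability of this event tends to $1$ as $n\to\infty$ and then $r\downarrow0$. This proves the theorem for smooth drifts.

\emph{General drifts.} By Theorem \ref{thm:stab}, we can mollify $b_n$ at a scale at most $1/n$ so that the law of the solution on $[0,T]\times[0,1]$ moves by at most $1/n$ in Prokhorov distance. The mollified drifts satisfy \eqref{eq:hyp}. Hence $u^n\to\bar u$ in law on the time intervals in the statement. In particular $m_n(s)\to0$, so the lower bound applies to $u^n$ itself. Lemma \ref{lem:order} concludes the proof.
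\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
By the approximation result of \cite{ABLM} and a diagonal argument, it suffices to consider solutions $u^n$ with smooth drifts $b_n\ge0$, supported in $[-1/n,0]$ and of mass tending to infinity. Let $Z_t=P_tu_0+V_t$, which grows at most linearly in $x$ on $[0,T]$. By Lemma \ref{lem:comp}(2),
\[
Z\le u^n\le\bar u\le Z+\xi\,e^{t/8}\cosh(x/2)
\]
on $[0,T]\times\R$, for some finite random $\xi$. Let $\psi_t(x)=e^{t/2}\cosh x$, so that $\cH\psi=0$. Proposition \ref{prop:pos} and the bound $u^n\ge Z$ show that $m_n(s):=\|(u^n)^-/\psi\|_{[s,T]\times\R}\to0$ in probability. As in \eqref{eq:lower},
\[
0\le\bar u-u^n\le\big(m_n(s)+\|(\bar u_s-Z_s^+)/\psi_s\|_\R\big)\,\psi\quad\text{on }[s,T]\times\R .
\]
The last norm tends to $0$ as $s\downarrow0$, by continuity and the growth bounds above.
\end{proof}

\subsection{Persistence and propagation of positivity}
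We now prove Proposition \ref{prop:pos}. Fix a compact interval $\Lambda$ in the domain, a number $M\ge1$, and an event $E$ on which $V\ge M_0-M$ on $[0,T]\times\Lambda$. On $E$ we have $u^n\ge-M$ on $[0,T]\times\Lambda$ for all $n$. For $s\le T$ and $x\in\Lambda$, set
\[
e(s,x)=\sup_{\eta>0}\ \limsup_{n\to\infty}\ \PP\Big(E,\ \inf_{t\in[s,T]}u^n_t(x)<-\eta\Big).
\]

\begin{lemma}\label{lem:trap}
Let $I=[x-\rho,x+\rho]\subset\Lambda$, $s\le T$ and $\eta\in(0,1)$. Then
\[
\PP\Big(E,\ u^n_s\ge\rho\text{ on }I,\ \inf_{t\in[s,T]}u^n_t(x)<-\eta\Big)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $r=\min(\rho,\eta)/4$. Choose smooth $0\le\tilde b_n\le b_n$, supported in $[-r,r]$ and of mass $\kappa_n\to\infty$. For $\alpha>0$, consider the decreasing set $A=\{w:|\{w<-r\}|\ge\alpha\}$. The Gibbs measure associated with $\tilde b_n$ satisfies
\[
\pi^I_{-M,\rho}(A)\le\frac{e^{-2\alpha\kappa_n}}{e^{-\alpha\kappa_n}\,\WW^I_{-M}(w\le\rho,\ |\{w<r\}|\le\alpha/2)}\longrightarrow0 .
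\]
Fix $\sigma>0$ and set $t_k=s+k\sigma$. By Lemma \ref{lem:ceiling}, up to an event of vanishing probability, we may assume that $u^n_{t_k}|_I\notin A$ whenever $t_k\le T$.

For $t\in[s,T]$, choose $k$ with $\sigma\le t-t_k\le2\sigma$, or $k=0$ if $t<s+\sigma$. Apply \eqref{eq:lin} from time $t_k$ with $\lambda=-M$. Using $p^I_{t-t_k}\le\sigma^{-1/2}$ in the first case and $u^n_s\ge0$ in the second, we get
\[
u^n_t(x)\ge-r-M\big(1-P^I_{2\sigma}1(x)\big)-M\alpha\sigma^{-1/2}-|V^{I,t_k}_t(x)| .
\]
For small $\sigma$, the second term is at least $-\eta/4$. By \eqref{eq:gauss}, so is the last one for all $t$, outside an event of probability $C(1+T/\sigma)e^{-c\eta^2/\sqrt\sigma}$. Take $\alpha=\eta\sqrt\sigma/(4M)$, let $n\to\infty$, and then let $\sigma\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:prop}
Fix $K>0$. As $\delta\downarrow0$, uniformly over $s\le T-\delta$ and over $a$ such that $[a,a+\sqrt\delta]\subset\Lambda$,
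\[
e(s+\delta,a+K\delta)\le e(s,a)+o(\delta).
\]
The mirror statement holds for $a-K\delta$.
\end{lemma}

\begin{proof}
Let $I=[a,a+\sqrt\delta]$, $z=K\delta$ and $\sigma=\delta^{3/2}$. Set $t_j=s+\delta/2+j\sigma$ for $0\le j\le\delta^{-1/2}/2$. Suppose that $E$ occurs and that $u^n_t(a)\ge-\rho$ for all $t\in[s,T]$. Then \eqref{eq:lin} with $\lambda(x)=-\rho-M(x-a)/\sqrt\delta$, together with \eqref{eq:heat}, gives
\[
u^n_{t_j}(x)\ge-\rho-3M(x-a)/\sqrt\delta+V^{I,s}_{t_j}(x),\qquad x\in I.
\]
The right side does not depend on $n$. If it is at least $\rho$ on $[a+z-\rho,a+z+\rho]$ for some $j$, then Lemma \ref{lem:trap} applies at time $t_j$. Letting $\rho\downarrow0$, we obtain
\[
e(s+\delta,a+z)\le e(s,a)+\PP\Big(\max_{j\ge1}V^{I,s}_{t_j}(a+z)\le3M\sqrt{Kz}\Big).
\]
Write $V^{I,s}_{t_j}(a+z)=X_j+Y_j$ with $X_j=V^{I,t_{j-1}}_{t_j}(a+z)$. The $X_j$ are independent centred Gaussian variables. For small $\delta$, domain monotonicity of the heat kernel and scaling give
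\[
\operatorname{Var}X_j\ge\int_0^{z^2}p^{[0,2z]}_{2r}(z,z)\,\dd r=cz,\qquad
\operatorname{Var}Y_j\le\int_\sigma^\infty p^{\R_+}_{2r}(z,z)\,\dd r\le\frac{2z^2}{\sqrt\sigma}=2Kz\,\delta^{1/4}.
\]
The probability above is therefore at most
\[
\PP\big(\max_jX_j\le(3M\sqrt K+1)\sqrt z\big)+\PP\big(\max_j|Y_j|>\sqrt z\big)\le e^{-c\delta^{-1/2}}+\delta^{-1/2}e^{-c\delta^{-1/4}},
\]
where $c$ depends only on $K$ and $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
We first show that for every point $x$ and every $s\in(0,T)$,
\begin{equation}\label{eq:point}
\sup_{t\in[s,T]}u^n_t(x)^-\to0\quad\text{in probability.}
\end{equation}
On $[0,1]$, take $\Lambda=[0,1]$ and $x\in(0,1)$. The boundary condition gives $e(0,0)=0$. Apply Lemma \ref{lem:prop} $m$ times, with $K=x/s$ and $\delta=s/m$. This yields $e(s,x)\le m\,o(1/m)$, so $e(s,x)=0$. Taking $M$ large makes $\PP(E)$ as close to $1$ as we wish.

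On $\R$, the stationary Gaussian sequence $(V_{s/2}(k))_{k\in\mathbb Z}$ is ergodic. The events $\{V_{s/2}(k)>M_0\}$ thus cover the probability space up to a null set. Take $E$ inside one of them, and take $\Lambda$ with $k$ and $x$ in its interior. Since $u^n\ge V-M_0$, Lemma \ref{lem:trap} with $\rho\downarrow0$ gives $e(s/2,k)=0$. As before, $e(s,x)=0$, and \eqref{eq:point} follows.

Finally, cut $\Lambda$ into intervals $I$ of equal length $\rho$. By \eqref{eq:point}, with probability tending to $1$, $u^n\ge-\eta$ at all their end points during $[S/2,T]$. On $E$, \eqref{eq:lin} and \eqref{eq:heat} then give
\[
u^n_t\ge-\eta-M\rho\sqrt{2/S}+V^{I,S/2}_t\quad\text{on }I,\qquad t\in[S,T].
\]
By \eqref{eq:gauss}, the last term is at least $-\eta$ for all $I$ and $t$, outside an event of probability $C\rho^{-3}e^{-c\eta^2/\rho}$. Let $\rho\downarrow0$ and then $\eta\downarrow0$.
\end{proof}

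\section{The sharp rate}\label{sec:rate}

\subsection{Key propositions and proof of Theorem \ref{thm:rate}}
Set $L=4\kappa$, $\ell=\log L$ and
\[
U_t(x)=\sqrt L\,u^\kappa_{t/L^2}(x/L),\qquad\bar U_t(x)=\sqrt L\,\bar u_{t/L^2}(x/L).
\]
These fields solve the skew equation with drift $\frac14\delta_0$ and the reflected equation on $[0,L]$. From now on $P$, $V$ and $W$ refer to the rescaled setting, and $d(x)=\min(x,L-x)$. Since $\ell/\sqrt L\sim\log\kappa/(2\sqrt\kappa)$, our aim is to show that $\sup(\bar U-U)\sim\ell$. A \emph{unit box} is a product of two intervals of length at most $1$.

\begin{proposition}\label{prop:tail}
There are universal constants $c,C>0$ such that, for $L$ large, every unit box $Q\subset[0,\infty)\times[0,L]$ and all $y\ge0$,
\[
\PP\big(\inf\nolimits_QU<-y\big)\le Ce^{-cy}.
\]
\end{proposition}

\begin{proposition}\label{prop:up}
For small $\theta>0$, $\PP\big(\inf_{[3L^\theta,TL^2]\times[0,L]}U<-(1+8\theta)\ell\big)\to0$.
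\end{proposition}

\begin{proposition}\label{prop:low}
For small $\theta>0$, $\PP\big(\inf_{[SL^2,TL^2]\times[0,L]}U>-(1-4\theta)\ell\big)\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The inequality $u^\kappa\le\bar u$ and the identity \eqref{eq:identity} were proved in Section \ref{sec:form}. With Proposition \ref{prop:tail} they give
\[
\PP\big(\|\bar U-U\|_{[0,TL^2]\times[0,L]}>y\big)\le C(1+T)L^3e^{-cy}.
\]
This proves (2), and reduces (1) and (3) to convergence in probability. Their lower bounds follow from $\bar U-U\ge U^-$ and Proposition \ref{prop:low}.

For the upper bound in (1), let $\tau=3L^\theta$. By Lemma \ref{lem:comp}(2),
\begin{equation}\label{eq:split}
\bar U_t-U_t\le P_{t-\tau}(\bar U_\tau-U_\tau)+\|U^-\|_{[\tau,TL^2]\times[0,L]},\qquad\tau\le t\le TL^2 .
\end{equation}
Proposition \ref{prop:up} controls the second term. For the first, fix $x_0$ and set
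\[
\psi_t(x)=e^{t/(2\tau)}\cosh\big((x-x_0)/\sqrt\tau\big),\qquad m=\|U^-/\psi\|_{[0,\tau]\times[0,L]}.
\]
Since $\cH\psi=0$, Lemma \ref{lem:comp}(2) gives $\bar U\le U+m\psi$ up to time $\tau$. For $y\ge1$, Proposition \ref{prop:tail} yields
\[
\PP(m>y)\le C\tau\sum_{j\ge0}e^{-cy\cosh(j/\sqrt\tau)}\le C\tau^{3/2}e^{-cy}.
\]
Hence $\E[\bar U_\tau(x_0)-U_\tau(x_0)]\le C\log\tau$, uniformly in $x_0$. For $t\ge SL^2$, the first term in \eqref{eq:split} is at most $C_SL^{-1}\int_0^L(\bar U_\tau-U_\tau)$ by \eqref{eq:heat}. This variable has mean at most $C_S\theta\ell$ for large $L$. We conclude by Markov's inequality, letting $L\to\infty$ and then $\theta\downarrow0$.

For (3), the assumption with $a=\frac12+\theta$ gives $U_0\ge cL^{-\theta}d^{1/2}$ where $d\ge1$. So $P_tU_0(x)\ge cL^{3\theta/2}$ when $t\le\tau$ and $d(x)\ge L^{5\theta}$. By \eqref{eq:gauss}, $\|V\|_{[0,\tau]\times[0,L]}\le L^\theta$ with probability tending to $1$, and then $U>0$ in this region. The rest of $[0,\tau]\times[0,L]$ is covered by $CL^{6\theta}$ unit boxes. By Proposition \ref{prop:tail}, $U\ge-C\theta\ell$ there with probability tending to $1$, where $C$ is universal. Now use \eqref{eq:identity} and Proposition \ref{prop:up}, and let $\theta\downarrow0$.
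\end{proof}

The events in the three propositions are open subsets of path space. By Theorem \ref{thm:stab} and the portmanteau theorem, it is enough to prove them with $\frac14\delta_0$ replaced by a smooth drift $b\ge0$ of mass $\frac14$ supported in $[-1,0]$, uniformly in $b$. We make this replacement from now on. We still have $U\le\bar U$, and
\begin{equation}\label{eq:Psi}
\tfrac12\1_{\{z\le-1\}}\le\Psi(z)\le\tfrac12\1_{\{z<0\}} .
\end{equation}

\subsection{Exponential tails}
To prove Proposition \ref{prop:tail}, we use the linear solution at a fixed time as a random ceiling. Let $\kappa_0\ge1$ be a large constant, chosen below. Pick $R\in[4\kappa_0,8\kappa_0]$ such that $N=L/R$ is an integer. The field $u_t(x)=R^{-1/2}U_{R^2t}(Rx)$ solves the equation on $[0,N]$, with a drift that dominates some smooth $b\ge0$ of mass $\kappa_0$ supported in $[-1,0]$. It suffices to prove the proposition for $u$. In this subsection $P$, $V$ and $\Psi$ refer to $[0,N]$ and to this $b$.

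Put $g=V_1$ and $J_k=[k-1,k]$. Call the block $J_k$ \emph{good} if $g\ge2$ on its middle three fifths. For $1\le i\le j\le N$, let $n=j-i+1$, let $G$ be the number of good blocks $J_k$ with $i<k<j$, and set
\[
h_k=2+\|g\|_{[k-2,k+1]\cap[0,N]},\qquad\Sigma=\sum_{k=i}^jh_k^2 .
\]

\begin{lemma}\label{lem:blocks}
There are universal constants $c_1,C_1,c,C>0$ such that
\[
\PP(\Sigma>C_1z)\le Ce^{-cz}\quad\text{for all }z\ge n,\qquad\PP\big(G<c_1(n-2)\big)\le Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal N(f)^2=\sum\|f\|_{J_k}^2$, where the sum runs over the blocks with $i-1\le k\le j+1$. Then $\E\,\mathcal N(g)^2\le Cn$ by \eqref{eq:gauss}, and $\mathcal N(\phi)\le C\|\phi\|_{(1)}$ by \eqref{eq:cm} and the Sobolev inequality on each block. Since $\Sigma\le8n+6\,\mathcal N(g)^2$, Gaussian concentration gives the first bound.

Let $\psi_k(x)=\sin(\pi(x-k+1))\1_{J_k}(x)$. By \eqref{eq:cm}, $\|\sum a_k\psi_k\|_{(1)}^2\le C\sum a_k^2$. Thus, for a small $c_0>0$, the covariance of $g$ dominates that of $c_0\sum_{i<k<j}\zeta_k\psi_k$, where the $\zeta_k$ are independent standard Gaussian variables. We may therefore write $g=g'+c_0\sum\zeta_k\psi_k$, with $g'$ independent of $(\zeta_k)$. Outside an event of probability $Ce^{-cn}$,
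\[
\mathcal N(g')\le\mathcal N(g)+c_0\Big(\sum\zeta_k^2\Big)^{1/2}\le C\sqrt n .
\]
In that case, at least half of the $n-2$ inner blocks satisfy $\|g'\|_{J_k}\le C'$, for a universal $C'$. Given $g'$, each of these is good with probability bounded below, independently of the others. A binomial tail bound concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
It is enough to show that
\begin{equation}\label{eq:fixed}
\PP\big(\inf\nolimits_{J_m}u_t<-y\big)\le Ce^{-cy}\qquad\text{for all }t\ge0,\ 1\le m\le N,\ y\ge1 .
\end{equation}
Indeed, a union bound then shows that $\xi=\|u_t^-/\cosh(\cdot-x_0)\|_{[0,N]}$ has an exponential tail, uniformly in $t$ and $x_0$. By \eqref{eq:lin}, $u_{t+s}\ge-\xi e^{s/2}\cosh(\cdot-x_0)+V^t_{t+s}$, and \eqref{eq:gauss} then handles a whole unit box.

For $t\le1$, \eqref{eq:fixed} follows from $u\ge V$. For $t\ge1$ we use $u_1\ge g$. By the Markov property at time $1$ and Lemma \ref{lem:ceiling}, the probability in \eqref{eq:fixed} is at most $\E\,\pi(\inf_{J_m}w<-y)$, where $\pi=\pi^{[0,N]}_{-1,g}$.

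If $\inf_{J_m}w<-y$, consider the component of $\{w<-1\}$ on which this happens. Its end points lie in blocks $J_i$ and $J_j$ with $i\le m\le j$. So the following event $A_{ij}$ occurs. The path takes the value $-1$ in $J_i$, for the first time at $\alpha$, and in $J_j$, for the last time at $\beta>\alpha$, and
\begin{equation}\label{eq:Aij}
w\le-1\text{ on }[i,j-1],\qquad\min\nolimits_{[\alpha,\beta]}w<-y .
\end{equation}
The first condition is void if $i=j$. Apply the strong Markov property of the bridge forwards at $\alpha$ and backwards at $\beta$. As the weight is multiplicative, the law of $w$ on $[\alpha,\beta]$, given $\alpha$, $\beta$ and the rest of the path, is $\pi^{[\alpha,\beta]}_{-1,g}$. The event \eqref{eq:Aij} is decreasing. Its probability thus increases if we lower the boundary values to $-h$, where $h=\max_{i\le k\le j}h_k$. We now bound the numerator and the denominator of this probability.

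On \eqref{eq:Aij}, $\Psi(w)=2\kappa_0$ outside a set of length at most $2$. By the reflection principle, the numerator is at most
\[
e^{-2\kappa_0(\beta-\alpha-2)}\,e^{-2((y-h)^+)^2/n}\le e^{-2\kappa_0(\beta-\alpha-2)}\,e^{2\Sigma-y^2/n}.
\]
For the denominator, define a piecewise affine function $\phi$ as follows. It equals $-h$ on $J_i\cup J_j$, and $\phi(k)=-h_k$ for integers $i<k<j-1$. It is affine on each inner block that is not good. On a good inner block, it is constant on the first and last fifths, equal to $1$ on the central fifth, and affine on the other two. Then $\phi\le g-1$ and $\int(\phi')^2\le C\Sigma$. A path within distance $1$ of $\phi$ lies below $g$, and it is nonnegative on a set of length at least $G/5$. By the Cameron--Martin formula and the small ball estimate for the bridge, these paths have probability at least $e^{-C\Sigma-Cn}$. Since $n\le\Sigma$, the denominator is at least $e^{-C\Sigma-2\kappa_0(\beta-\alpha-G/5)}$. Altogether,
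\[
\pi(A_{ij})\le\exp\big(4\kappa_0+C_2\Sigma-\tfrac25\kappa_0G-y^2/n\big),
\]
where $C_2$ does not depend on $\kappa_0$.

Now fix $\kappa_0$ such that $\frac25\kappa_0c_1\ge C_1C_2+1$. Lemma \ref{lem:blocks} with $z=n$ gives $\E\,\pi(A_{ij})\le Ce^{-cn}$. If $n\le y/(C_1C_2+1)$, the same lemma with $z=y$ gives $\E\,\pi(A_{ij})\le Ce^{-cy}$. For each $n$ there are at most $n$ pairs $(i,j)$, and summing over $n$ proves \eqref{eq:fixed}.
\end{proof}

\subsection{The sharp upper bound}
We return to $[0,L]$ and prove Proposition \ref{prop:up}. By Proposition \ref{prop:tail}, there is $C_0\ge1$ such that, with $M=C_0\ell$, the event
\[
\Omega_0=\{U\ge-M\text{ on }[0,TL^2]\times[0,L]\}
\]
has probability tending to $1$. Fix
\[
K=4C_0+8,\qquad0<\theta\le\frac1{16K},\qquad\gamma=1+7\theta,\qquad\tau=L^\theta .
\]
We first estimate a Gibbs measure on a window of length $3K\ell$, in two cases: at the boundary and in the bulk.

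\begin{lemma}\label{lem:static}
Let $I=[a,a+3K\ell]$ and $g(x)=\theta(x-a)-\theta^2\ell$. Let $(q,\Lambda)$ be either $(2\theta,[0,2K])$ or $(C_0,[K,2K])$, and let $\lambda$ take the values $-q\ell$ and $-M$ at the left and right ends of $I$. For $L$ large,
\[
\pi^I_{\lambda,g}\big(\inf\nolimits_{a+\ell\Lambda}w\le-\gamma\ell\big)\le\tfrac12L^{-2\gamma+5\theta}.
\]
\end{lemma}

\begin{proof}
Under $\WW^I_\lambda$, the path $\omega(z)=w(a+\ell z)/\ell$ is a bridge on $[0,3K]$ from $-q$ to $-C_0$. By Schilder's theorem it satisfies a large deviation principle at speed $\ell$, with rate $\frac12\int(\omega')^2-c_q$, where $c_q=(C_0-q)^2/(6K)$. Fix $0<\eta<\theta^2$.

The path $\omega^*(z)=\min(z-q,\ \eta,\ 3K-C_0-z)$ lies strictly below $\theta z-\theta^2$. Both $\int(\omega^{*\prime})^2$ and $|\{\omega^*<\eta\}|$ equal $q+C_0+2\eta$. Restricting to a thin tube around $\omega^*$ and using \eqref{eq:Psi}, we get
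\[
\ell^{-1}\log\mathcal Z\ge c_q-(q+C_0+2\eta)-o(1).
\]
For the numerator we use $\Psi(\ell\omega)\ge\frac12\1_{\{\omega<-\eta\}}$, valid for large $\ell$. The map $\omega\mapsto|\{\omega<-\eta\}|$ is bounded and lower semicontinuous. Varadhan's upper bound \cite[Section 4.3]{DZ} therefore bounds the numerator by $\exp(\ell(c_q-\inf\mathcal I+o(1)))$, where
\[
\mathcal I(\omega)=\frac12\int_0^{3K}\big((\omega')^2+\1_{\{\omega<-\eta\}}\big)
\]
and the infimum runs over the paths with the given end points and $\inf_\Lambda\omega\le-\gamma$.

If $\omega<-\eta$ on all of $[0,K]$ or on all of $[2K,3K]$, then $\mathcal I\ge K/2\ge q+C_0+2\gamma$. Otherwise $\omega$ reaches $-\eta$ in both intervals. Since $\frac12((\omega')^2+1)\ge|\omega'|$, $\mathcal I$ is at least the total variation of $\min(\omega,-\eta)$. In the two cases of the statement, this variation is at least
\[
(\gamma-2\theta)+(\gamma-\eta)+(C_0-\eta)\qquad\text{and}\qquad2(C_0-\eta)+2(\gamma-\eta)
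\]
respectively. Thus $\inf\mathcal I\ge q+C_0+2\gamma-4\theta-4\eta$. The result follows since $6\eta<\theta$.
\end{proof}

The next lemma shows that the solution quickly gets above this ceiling.

\begin{lemma}\label{lem:local}
For $L$ large, every initial condition in $\cC_0$ and every unit interval $J\subset[0,L]$,
\[
\PP\big(U\ge-M\text{ on }[0,\tau]\times[0,L],\ \inf\nolimits_JU_\tau<-\gamma\ell\big)\le L^{-2\gamma+5\theta}.
\]
\end{lemma}

\begin{proof}
By symmetry, assume that $\min J\le L/2$. If $J\subset[0,2K\ell]$, use the first case of Lemma \ref{lem:static} with $a=0$. Otherwise use the second case with $a=\min J-K\ell$. In both cases $J\subset a+\ell\Lambda$, and $U\ge\lambda$ on $[0,\tau]\times\partial I$ on the event considered.

Let $\sigma=\sqrt\tau$. The events
\[
B_k=\{V^{(k-1)\sigma}_{k\sigma}\ge g+MP_\sigma1\text{ on }I\},\qquad1\le k\le\sigma,
\]
are independent and have the same probability. If $U_{(k-1)\sigma}\ge-M$ and $B_k$ occurs, then $U_{k\sigma}\ge g$ on $I$ by \eqref{eq:lin}. Split according to the first $k$ such that $U_{k\sigma}\ge g$ on $I$, and apply Lemmas \ref{lem:ceiling} and \ref{lem:static}. The probability in the statement is then at most $\frac12L^{-2\gamma+5\theta}+(1-\PP(B_1))^{\lfloor\sigma\rfloor}$. As $\sigma=L^{\theta/2}$, it remains to show that $\PP(B_1)\ge L^{-\theta/4}$.

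Let $A=\{f:f\ge-\theta^2\ell\text{ on }I\}$. The oscillation of $V_\sigma$ on $I$ has mean $O(\sqrt\ell)$, and $\PP(V_\sigma(a)\ge0)\ge\frac12$. So $\PP(V_\sigma\in A)\ge\frac14$ for large $L$. Let $\chi$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put
\[
\phi(x)=\chi\Big(\frac{x-a}{\sqrt\sigma}\Big)\Big[M\min\Big(1,\frac x{\sqrt\sigma}\Big)+\theta\min\big((x-a)^+,3K\ell\big)\Big].
\]
By \eqref{eq:heat}, $\{V_\sigma-\phi\in A\}\subset B_1$. By \eqref{eq:cm}, $\|\phi\|_{(\sigma)}^2\le3K\theta^2\ell+o(1)$. The Cameron--Martin formula and the Cauchy--Schwarz inequality now give
\[
\PP(B_1)\ge\PP(V_\sigma\in A)^2\,e^{-\|\phi\|^2_{(\sigma)}}\ge L^{-4K\theta^2}\ge L^{-\theta/4}.\qedhere
\]
\end{proof}

A union bound over all $L^3$ unit boxes would lose the constant. We gain a factor $L$ from the fact that the reflected solution is rarely close to $0$.

\begin{lemma}\label{lem:small}
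For $L$ large, all $t>0$, $x\in(0,L)$ and $y\ge1$,
\[
\PP(\bar U_t(x)\le y)\le Cy^3\ell^{3/2}\min(d(x),\sqrt t)^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $r=\min(d(x),\sqrt t)/\ell$. We may assume that $r\ge1$. Let $v$ be the stationary reflected solution on $I=[x-r,x+r]$, driven by $W$. By Lemma \ref{lem:comp}(2), $v_t\le\bar U_t+P^I_tv_0$. Since $v_t$ is a $3$-Bessel bridge, $\PP(v_t(x)\le2y)\le Cy^3r^{-3/2}$. By \eqref{eq:heat},
\[
\PP(P^I_tv_0(x)>y)\le\E\,P^I_tv_0(x)\le C\sqrt r\,e^{-c\ell^2}\le Cr^{-3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
Let $\Omega_1$ be the part of $\Omega_0$ on which, for all integers $t\in[2\tau,TL^2]$, we have $|V^{t-\tau}_t|\le\tau$ on $[0,L]$ and $|V^t|\le\theta\ell$ on $[t,t+1]\times[0,L]$. By \eqref{eq:gauss}, $\PP(\Omega_1)\to1$. On $\Omega_1$ we have $U\ge\bar U-M$ by Lemma \ref{lem:comp}(2). So, for such $t$,
\[
U_t\ge P_\tau\bar U_{t-\tau}-M-\tau .
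\]
Cover $[0,L]$ by $\lceil L\rceil$ unit intervals $J$, and write $d(J)=\min_Jd$. If $d(J)\ge\tau$, then $p_\tau\ge c\tau^{-1/2}$ on $J\times J$. In that case, for large $L$ and on $\Omega_1$, the event $\{\inf_JU_t<0\}$ implies
\[
F_{t,J}=\Big\{\int_J\bar U_{t-\tau}\le\tau^2\Big\}.
\]
On $F_{t,J}$, we have $\bar U_{t-\tau}\le2\tau^2$ on at least half of $J$. Hence $\PP(F_{t,J})\le2\sup_{x\in J}\PP(\bar U_{t-\tau}(x)\le2\tau^2)$. If $d(J)<\tau$, let $F_{t,J}$ be the whole space. In both cases, Lemma \ref{lem:small} gives, for large $L$,
\[
\PP(F_{t,J})\le\tau^7\big((1+d(J))^{-3/2}+t^{-3/4}\big),\qquad\text{so that}\qquad\sum_{t,J}\PP(F_{t,J})\le C\tau^7L^2 .
\]
Since $F_{t,J}\in\cF_{t-\tau}$, the Markov property and Lemma \ref{lem:local} yield
\[
\sum_{t,J}\PP\big(\Omega_1,\ \inf\nolimits_JU_t<-\gamma\ell\big)\le CL^{2+7\theta}L^{-2\gamma+5\theta}=CL^{-2\theta}.
\]
Between integer times, \eqref{eq:lin} shows that on $\Omega_1$ we lose at most a further $\theta\ell$.
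\end{proof}

\subsection{The sharp lower bound}
We look for deep dips near the boundary point $0$.

\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $\theta<\frac14$ and set
\[
K=50/\theta^2,\qquad I=[0,K\ell],\qquad\lambda(x)=\theta(\ell+x),\qquad\sigma=\ell^3 .
\]

\emph{A priori bounds.} Let $\bar v$ be the stationary reflected solution on $[0,L]$. Lemma \ref{lem:comp}(2) gives $\bar U_t\le\bar v_t+P_tU_0$. By \eqref{eq:heat}, $P_tU_0(x)\le\theta x/8$ for $t\ge SL^2/2$ and $L$ large. A Brownian bridge from $0$ to $0$ crosses the line $x\mapsto\alpha+\beta x$, with $\alpha,\beta>0$, with probability at most $e^{-2\alpha\beta}$. Applying this to the three coordinates of the Bessel bridge, we get for such $t$
\begin{equation}\label{eq:line}
\PP\big(\bar U_t(x)>y+\theta x/4\text{ for some }x\big)\le6e^{-\theta y/12}.
\end{equation}
Take $y=36\ell/\theta$. With probability tending to $1$, the event in \eqref{eq:line} occurs at no integer time $j\in[SL^2/2,TL^2]$. On $Q_j=[j,j+1]\times[0,L]$, the function $y+\theta x/4+V^j+\|V^j\|_{Q_j}$ is then a nonnegative supersolution that dominates $\bar U$ on the parabolic boundary. Moreover, $\max_j\|V^j\|_{Q_j}\le\ell/(2\theta)$ with probability tending to $1$. Since $37/\theta+\theta K/4\le\theta K$ and $U\le\bar U$, the event
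\[
\Omega_2=\{U\le\lambda\text{ on }[SL^2,TL^2]\times\partial I\}
\]
has probability tending to $1$.

Let $t_k=SL^2+k\sigma$ and $n=\lfloor(T-S)L^2/\sigma\rfloor$. By \eqref{eq:line} with $y=\theta\ell/2$, the events $G_k=\{U_{t_k}\le\lambda/2\text{ on }I\}$ have probability tending to $1$, uniformly in $k$. So at least $n/2$ of the events $G_0,\dots,G_{n-1}$ occur with probability tending to $1$.

\emph{Independent trials.} Let $\pi$ be the reversible measure of the equation on $I$ with drift $b$ and boundary values $\lambda$. Let $v^k$ solve this equation on $[t_k,t_{k+1}]$, driven by $W$ and started from a new independent sample of $\pi$. Set
\[
A_k=\big\{v^k_{t_k}\ge\lambda/2,\ \min\nolimits_Iv^k_{t_{k+1}}<-(1-4\theta)\ell\big\}.
\]
On $\Omega_2\cap G_k\cap A_k$, Lemma \ref{lem:comp}(3) gives $U\le v^k$, so $U$ goes below $-(1-4\theta)\ell$. The events $A_k$ have a common probability $\mathsf p$. Each of them is independent of $\cF_{t_k}$ and of the earlier samples. The probability that at least $n/2$ of the $G_k$ occur, while no $G_k\cap A_k$ does, is therefore at most $(1-\mathsf p)^{n/2}$. It remains to show that $n\mathsf p\to\infty$.

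\emph{Time reversal.} Let $v$ be the stationary solution on $I$. By reversibility,
\[
\mathsf p=\PP\big(\min\nolimits_Iv_0<-(1-4\theta)\ell,\ v_\sigma\ge\lambda/2\big).
\]
Put $r=(1-\theta)\ell$ and $\phi(x)=-(r-|x-r|)^+$, and consider the tube
\[
\mathcal T=\{w:\|w-\lambda-\phi\|_I\le\theta\ell/2\}.
\]
Every $w\in\mathcal T$ satisfies $w(r)<-(1-4\theta)\ell$ and $|w-\lambda|\le2\ell$. On $\{v_0\in\mathcal T\}$, \eqref{eq:lin} and \eqref{eq:heat} give
\[
v_\sigma\ge\lambda-C\ell e^{-c\ell/K^2}+V^I_\sigma .
\]
By \eqref{eq:gauss}, the right side exceeds $\lambda/2$ with conditional probability at least $\frac12$ for large $L$. Thus $\mathsf p\ge\frac12\pi(\mathcal T)$.

Paths in $\mathcal T$ are positive outside $[0,2r]$, so $\int_I\Psi(w)\le r$ on $\mathcal T$. The normalising constant of $\pi$ is at most $1$, and $\frac12\int(\phi')^2=r$. The Cameron--Martin formula therefore gives, for large $L$,
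\[
\pi(\mathcal T)\ge e^{-2r}\,\WW^I_0(\|w\|_I\le\theta\ell/2)\ge\tfrac12L^{-2+2\theta}.
\]
Hence $n\mathsf p\ge cL^{2\theta}/\ell^3\to\infty$, which completes the proof.
\end{proof}

\end{document}
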